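\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}

\title[Daisy substitutions in the chain relation]{The number of daisy substitutions in the odd chain relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akhmedov and Monden applied $g+1$ daisy substitutions of type $g-1$ to the relation $(c_1c_2\cdots c_{2g+1})^{2g+2}=1$ in the genus $g$ mapping class group. We show that $2g+5$ such substitutions can be applied for every $g\geq 3$, and that $2g+4$ can be applied simultaneously. For $g\geq 8$, the number $2g+5$ is the maximum among sequences of substitutions which remove only twists descending from the original word. We obtain genus $g$ Lefschetz fibrations on irreducible exotic copies of $(g^2-g+1)\CP\#(3g^2+3g+3-(g-2)k)\CPb$ for all $2\leq k\leq 2g+5$. In all but two cases, knot surgery then gives infinite symplectic and non-symplectic families.
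\end{abstract}

\maketitle

\section{Introduction}

By theorems of Donaldson and Gompf \cite{D,GS}, closed symplectic $4$-manifolds are, up to blowing up, the total spaces of Lefschetz fibrations over $\mathbb S^2$. A fibration is encoded by a factorization of the identity into right-handed Dehn twists. A relation that trades one product of such twists for another is therefore a surgery on symplectic $4$-manifolds.

For the lantern and daisy relations this surgery is the rational blowdown \cite{EG,EMVHM}. Akhmedov and Monden \cite{AM} studied it on the standard hyperelliptic words, following the genus two results of \cite{EG,AP}. They found $g+1$ daisy words of type $g-1$ in $I(g)=(c_1\cdots c_{2g+1})^{2g+2}$. They showed that $k$ of the corresponding substitutions, for $2\leq k\leq g+1$, give an irreducible exotic copy of
\[
(g^2-g+1)\CP\#\bigl(3g^2+3g+3-(g-2)k\bigr)\CPb .
\]
Later work has applied other relations to these words \cite{AK,BHM} and has found rational blowdowns in fiber sums \cite{BKS,AS}. We know of no improvement of the number $g+1$.

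Our aim is to determine how far this construction goes. The word $I(g)$ has $(2g+5)(2g-2)+12$ letters, and each substitution removes $2g-2$ letters. So for $g\geq8$ the letters of $I(g)$ suffice for at most $2g+5$ substitutions. We prove that this bound is attained (Theorem~\ref{successive}), and that a single word Hurwitz equivalent to $I(g)$ contains $2g+4$ daisy words side by side (Theorem~\ref{simultaneous}). The exotic family extends to all $2\leq k\leq 2g+5$ (Theorems~\ref{exotic} and~\ref{infinite}). At the top of the range, the ratio $c_1^2/\chi_h$ tends to $8$ as $g\to\infty$, compared with $6$ in \cite{AM}. Exotic structures on these topological manifolds are known by other methods \cite{ABBKP}. What is new is that they arise from $I(g)$ by daisy substitutions, and so carry genus $g$ Lefschetz fibrations. We do not decide whether $2g+5$ daisy words can be present simultaneously; see Remark~\ref{open}.

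A daisy word of type $g-1$ consists of $g-2$ twists about one curve and single twists about $g$ further curves. We obtain these two ingredients from separate halves of the letters of $I(g)$. Our basic tool is a pair of twists that interchanges two disjoint curves. Baykur, Korkmaz and Simone \cite{BKS} used this pair to cluster nodes, and in genus three they used the splitting of Lemma~\ref{split}. Several rearrangements come from \cite{AM}, as does the outline of the Seiberg--Witten computation. Formulas for doubling the strands of a full twist appear in \cite{Ku}. To reach $2g+5$, we use the twists created by earlier substitutions to carry letters to later ones.

Sections 2 and 3 collect background, and Section 4 proves the lemmas on words. Section 5 rewrites $I(g)$ in two ways. Section 6 performs the substitutions, and Section 7 studies the resulting $4$-manifolds.

\section{Mapping class groups}

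Throughout, $g\geq3$. Let $\mathbb D\subset\mathbb C$ be a disk with marked points $1,\dots,2g+2$. Its double cover branched at these points has two boundary circles, and capping them gives $\Sigma_g$, with mapping class group $\Gamma_g$. An \emph{arc} is an embedded path in $\mathbb D$ that joins two marked points and avoids the others. It lifts to a nonseparating curve, and its half twist lifts to the right-handed Dehn twist. We use one symbol for the arc, the curve and both twists. Let $c_i$ be the segment $[i,i+1]$, and put
\[
I(g)=(c_1\cdots c_{2g+1})^{2g+2},\qquad H(g)=(c_1\cdots c_{2g+1}c_{2g+1}\cdots c_1)^2 .
\]
Both are trivial in $\Gamma_g$. In the braid group $B_{2g+2}$, the word $I(g)$ is the full twist.

A \emph{word} is a sequence of right-handed twists, called its \emph{letters}. We use the same symbol for a word and its product. The letters of a \emph{subword} are consecutive, while those of a \emph{subsequence} need not be. We write ${}_f(W)$ for the word obtained by replacing each letter $a$ with $faf^{-1}$, and we say that $f$ \emph{sends} $a$ to ${}_f(a)$. Hurwitz equivalence $\sim$ is generated by the elementary transformations $a\cdot b\sim{}_a(b)\cdot a$. Thus
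\[
U\cdot V\sim {}_U(V)\cdot U\sim V\cdot{}_{V^{-1}}(U).
\]
A subword is \emph{pushed} if it moves unchanged and conjugates the letters it passes. It is \emph{slid} if it is itself conjugated and the letters it passes are unchanged. Unless stated otherwise, equivalences between words in arcs hold in $B_{2g+2}$.

Write $(i,j)^+$ and $(i,j)^-$ for the upper and lower semicircles from $i$ to $j$, with the convention ${}_{c_1}(c_2)=(1,3)^+$. For $i<j<k$ we have the band relations \cite{BKL}
\begin{equation}\label{band}
(i,j)^+(j,k)^+\sim(j,k)^+(i,k)^+\sim(i,k)^+(i,j)^+ .
\end{equation}
The \emph{mirror} of a word is obtained by reflecting its arcs in the real axis and reversing their order. Taking mirrors preserves $\sim$.

\begin{lem}\label{basic}
\textup{(a)} Positive words in the $c_i$ that are equal in $B_{2g+2}$ are equivalent.

\textup{(b)} If $S$ is a subsequence of $W$, then $W\sim L\cdot S\sim S\cdot L'$ for some words $L$ and $L'$.

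\textup{(c)} \cite{Au} If the product $W$ commutes with all of its letters, then $W\sim{}_f(W)$ for every $f$ in the group they generate.
\end{lem}

\begin{proof}
The words in (a) differ by braid and commutation relations \cite{Ga}, and elementary transformations realize these. For (b), push the letters of $S$. For (c), push a letter $a$ to get $W\sim U\cdot a$. As $U$ commutes with $a$, we have $W\sim a\cdot U\sim{}_a(U\cdot a)\sim{}_a(W)$.
\end{proof}

\subsection{Daisy relation and daisy substitution}
Let $P\subset\Sigma_g$ be a sphere with boundary curves $\delta_0,\dots,\delta_{p+1}$. Join $\delta_0$ to the other $\delta_i$ by disjoint paths, numbered in the appropriate cyclic order around $\delta_0$. The $i$-th path determines a curve $x_i$ that bounds a pair of pants with $\delta_0$ and $\delta_i$. The \emph{daisy relation of type $p$} \cite{PVHM,EMVHM} is
\[
\delta_0^{p-1}\delta_1\cdots\delta_{p+1}=x_1\cdots x_{p+1}.
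\]
The left side is a \emph{daisy word} with \emph{center} $\delta_0$. A \emph{daisy substitution} replaces such a subword by the right side.

If $\delta_0,\dots,\delta_g$ are pairwise disjoint arcs, their lifts cut $\Sigma_g$ into two spheres with $g+1$ holes. We call these \emph{side $1$} and \emph{side $2$}, according to the capping disk they contain. Then $\delta_0^{g-2}\delta_1\cdots\delta_g$ is a daisy word of type $g-1$ for either side. We call it a \emph{daisy block}.

\begin{defn}
In an elementary transformation we regard ${}_a(b)$ as the letter $b$ in a new position. In a sequence of elementary transformations and substitutions, a letter is \emph{original} if it was not created by a substitution.
\end{defn}

\section{Lefschetz fibrations}

A word equal to $1$ in $\Gamma_g$ defines a Lefschetz fibration $f:X\to\mathbb S^2$ whose vanishing cycles are its letters, and $X$ is symplectic \cite{GS}. The group $\pi_1(X)$ is a quotient of $\pi_1(\Sigma_g)$ in which the vanishing cycles die. Their normal closure is unchanged by elementary transformations. If $X$ is spin, there is a function $q:H_1(\Sigma_g;\Z_2)\to\Z_2$ with $q(a+b)=q(a)+q(b)+a\cdot b$ that equals $1$ on every vanishing cycle \cite{St}.

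\subsection{The fibration of the chain relation}
The total space $Y(g)$ of $I(g)$ is the double plane branched along a smooth curve of degree $2g+2$, blown up at two points \cite{AM,GS}. The exceptional spheres $E_1,E_2$ are the sections through the capping disks. If $F$ is the fiber class, then $\Lambda=F+E_1+E_2$ is the pullback of a line. The double plane is a simply connected minimal surface of general type with canonical class $(g-2)\Lambda$. Hence the Seiberg--Witten basic classes of $Y(g)$ are $\pm(g-2)\Lambda\pm E_1\pm E_2$. Moreover,
\[
b_2^+=g^2-g+1,\qquad b_2^-=3g^2+3g+3,\qquad c_1^2=2(g-2)^2-2 .
\]

\subsection{Rational blowdown}
Let $C_p$ be the linear plumbing of a sphere $u$ of square $-(p+2)$ and $p-2$ spheres of square $-2$. The rational blowdown $X_p$ of $X\supset C_p$ replaces $C_p$ by a rational ball. It preserves $b_2^+$, lowers $b_2^-$ by $p-1$, and raises $c_1^2$ by $p-1$.

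\begin{thm}[\cite{EG,EMVHM}]\label{rbd}
A daisy substitution of type $p$ in $P$ is a rational blowdown along $C_p$. The sphere $u$ is $P$ capped by one thimble for each boundary curve. The $(-2)$-spheres are unions of two thimbles for $\delta_0$.
\end{thm}

\begin{thm}[{\cite[Section 8]{FS1}, \cite{P}}]\label{lift}
Suppose that $X$ and $X_p$ are simply connected and $b_2^+(X)>1$. For each basic class of $X_p$, there is a basic class of $X$ with the same restriction to $X\setminus C_p$.
\end{thm}

\begin{thm}[\cite{T1,T2}]\label{taubes}
If $X$ is symplectic with $b_2^+>1$ and canonical class $K_X$, then $SW(\pm K_X)=\pm1$, and every basic class has square $c_1^2(X)$.
\end{thm}

\subsection{Knot surgery}

\begin{thm}[\cite{FS2,FS3}]\label{knot}
Let $\mathcal T\subset X$ be a homologically essential torus of square zero. Suppose that $X$ and $X\setminus\mathcal T$ are simply connected and $b_2^+(X)>1$. For a knot $K$, the knot surgery $X_K$ is homeomorphic to $X$, and $SW_{X_K}=SW_X\cdot\Delta_K(t^2)$, where $t$ is the class of $\mathcal T$ in the group ring. If $\mathcal T$ is symplectic and $K$ is fibered, then $X_K$ is symplectic.
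\end{thm}

\section{Lemmas}

Let $n,z,n'$ be a chain of curves, so that $n$ and $n'$ are disjoint and each meets $z$ once. Put
\[
w(z)=z\,n\,n'\,z,\qquad T(z)=z\cdot{}_{nn'}(z).
\]

\begin{lem}\label{swap}
We have $w(z)\sim T(z)\cdot nn'$, and both $w(z)$ and $T(z)$ interchange $n$ and $n'$.
\end{lem}

\begin{proof}
Push $nn'$ to the right. For the second claim, the braid relations give $znn'z\cdot n=zn'znz=n'\cdot zn'nz$, and symmetrically.
\end{proof}

\begin{lem}\label{transport}
Let $\mathcal N$ be a set of disjoint curves, and suppose that a word $Z$ sends $n\in\mathcal N$ to $n'\in\mathcal N$. Then, for any word $U$,
\[
Z\cdot n\sim{}_{n'}(Z)\cdot n',\qquad n'\cdot U\cdot Z\sim n\cdot{}_{n^{-1}n'}(U)\cdot{}_{n^{-1}}(Z).
\]
Every conjugate of $Z$ by twists from $\mathcal N$ still sends $n$ to $n'$.
\end{lem}

\begin{proof}
For the first formula, slide $n$ to the left and push it back. For the second, push $n'$ past $U$, slide it past $Z$, and push it back. The last claim holds because the twists from $\mathcal N$ commute.
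\end{proof}

We call the disjoint arcs $r_i=c_{2i-1}$, $1\leq i\leq g+1$, the \emph{rungs}. Put $w_i=w(c_{2i})=c_{2i}r_ir_{i+1}c_{2i}$. This word interchanges $r_i$ and $r_{i+1}$ and fixes the other rungs.

\begin{lem}\label{cycle}
Let
\[
U=c_1^2\,w_1w_2\cdots w_{g-1}\cdot w_{g-1},\qquad \mu=r_1\cdots r_{g-2}\,r_{g-1}^2\,r_g^{g+2}.
\]
Then $U\sim Z\cdot\mu$, where $Z$ has a subsequence of $g$ arcs that are disjoint from each other and from $r_{g+1}$. The product $Z$ permutes $r_1,\dots,r_{g-1}$ cyclically.
\end{lem}

\begin{proof}
Let $\gamma=c_1\cdots c_{2g-1}$. Commutations give
\[
w_1\cdots w_{g-1}=(c_2\cdots c_{2g-1})(c_1\cdots c_{2g-2}),
\]
and this element sends $c_{2g-1}$ to $c_1$. Hence $\gamma^2=c_1^2w_1\cdots w_{g-1}$.

The braid $\gamma$ cyclically permutes $c_1,\dots,c_{2g-1},y$, where $y=(1,2g)^+$. Sliding the last $w_{g-1}$ to the left therefore gives
\[
U\sim y\,r_g\,r_1\,y\cdot r_1^2\,w_1\cdots w_{g-1}\sim T(y)\,r_gr_1^3\cdot\prod_{i=1}^{g-1}T(c_{2i})\,r_ir_{i+1}.
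\]
Now slide all rung letters to the right end, using Lemma~\ref{swap}. The letters $r_gr_1^3$ become $r_{g-1}r_g^3$, and the $i$-th pair $r_ir_{i+1}$ becomes $r_ir_g$. Together they form $\mu$.

What remains is $Z=T(y)T(c_2)\cdots T(c_{2g-2})$, which has the subsequence $y,c_2,\dots,c_{2g-2}$. It permutes the rungs as $U$ does, that is, as $w_1\cdots w_{g-2}$ does.
\end{proof}

Put $a_i=c_{i+2}$ for $1\leq i\leq 2g-1$. The points $3,\dots,2g+2$ and the braids generated by the $a_i$ are called \emph{inner}. Let
\[
M=a_1a_3\cdots a_{2g-1},\qquad N=a_2a_4\cdots a_{2g-2},\qquad\Delta=(MN)^g,\qquad J=\Delta^2 .
\]
Then $\Delta$ is the half twist on the inner points, and it interchanges $a_i$ and $a_{2g-i}$. A \emph{row} is a word of $g$ pairwise disjoint arcs in a fixed disk around the inner points that misses $c_1$. A row together with $c_1^{g-2}$ is a daisy block. For an inner braid $\phi$ put
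\[
N_\phi={}_\phi(N)=n_1\cdots n_{g-1},\qquad n_i={}_\phi(a_{2i}),\qquad M_{\phi,j}={}_{\phi N^j}(M).
\]
Each $M_{\phi,j}$ is a row.

\begin{lem}\label{rows}
\textup{(a)} The product $M_{\phi,0}\cdots M_{\phi,g-1}$ interchanges $n_i$ and $n_{g-i}$.

\textup{(b)} We have $J\sim N_\phi^{2g}M_{\phi,0}\cdots M_{\phi,2g-1}$ for every inner braid $\phi$.

\textup{(c)} We have $\Delta\sim N_\phi^{g}M_{\phi,0}\cdots M_{\phi,g-1}$ for every $\phi$ in the group generated by the elements $a_ia_{2g-i}$, $1\leq i\leq g-1$.
\end{lem}

\begin{proof}
Pushing the letters of $N$ to the right gives $(MN)^l\sim M_{1,0}\cdots M_{1,l-1}N^l$. For $l=g$ the product of the rows is $\Delta N^{-g}$, which proves (a). For $l=g$ or $2g$ we can slide $N^l$ back to the left, and its letters are only permuted. This proves (b) and (c) for $\phi=1$, and Lemma~\ref{basic}(c) gives (b) in general.

Finally, $b=a_ia_{2g-i}$ commutes with $\Delta$, and $\Delta=bU$ for a positive word $U$ in the $a_j$. Then $Ub=\Delta$ as well. So $\Delta\sim bU\sim{}_b(Ub)\sim{}_b(\Delta)$, which gives (c).
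\end{proof}

We fix daisy curves for these rows. Join $c_1$ to $a_1,a_3,\dots,a_{2g-1}$ by paths that all run above the real axis or all run below it. The two choices have opposite cyclic orders. So on either side, one of them gives
\[
c_1^{g-2}M=x_0x_1\cdots x_{g-1},
\]
where $x_i$ bounds a pair of pants with $c_1$ and $a_{2i+1}$. For $1\leq i\leq g-2$, the curve $x_i$ meets each of $a_{2i}$ and $a_{2i+2}$ once and misses the other letters of $N$. For the row $M_{\phi,j}$ we always use the curves $x_{i,j}={}_{\phi N^j}(x_i)$. If two consecutive rows are substituted on the same side, then
\begin{equation}\label{newpair}
x_{i,j}\cdot x_{i,j+1}=T(x_{i,j})\quad\text{interchanges $n_i$ and $n_{i+1}$.}
\end{equation}

\section{Rewriting the hyperelliptic relations}

Put $Q=c_1^2\,w_1\cdots w_g\,w_g\cdots w_1$.

\begin{lem}\label{split}
We have $I(g)\sim Q\cdot J$. In $\Gamma_g$ we also have $H(g)\sim Q\cdot c_1^2$.
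\end{lem}

\begin{proof}
The full twist is the product of the full twist on the first two strands, the loop of this pair around the other strands, and the full twist on the other strands. This says $I(g)=QJ$.

Removing one strand at a time gives instead $I(g)=hh'J$, where
\[
h'=c_2\cdots c_{2g+1}c_{2g+1}\cdots c_2,\qquad h=c_1h'c_1 .
\]
Hence $Q=hh'$, and Lemma~\ref{basic}(a) applies to both identities. In $\Gamma_g$, the element $h$ commutes with $c_1$ and $h^2=1$. Therefore $H(g)=h\,c_1h'c_1\sim c_1\,hh'c_1\sim hh'c_1^2$.
\end{proof}

\begin{lem}\label{first}
We have
\[
Q\sim Z_1\cdot(r_1\cdots r_{g-1})^2\,r_g^{g+2}\,r_{g+1}^{g+2}\cdot Z_2 .
\]
Here $Z_1$ has a subsequence of $g$ arcs disjoint from each other and from $r_g$, and $Z_2$ has the same property with respect to $r_{g+1}$. The product $Z_1$ permutes $r_1,\dots,r_{g-1}$ cyclically.
\end{lem}

\begin{proof}
The element
\[
w_gw_{g-1}=(c_{2g}c_{2g-1}c_{2g-2}c_{2g-3})(c_{2g+1}c_{2g}c_{2g-1}c_{2g-2})
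\]
sends $c_i$ to $c_{i-2}$ for $2g-1\leq i\leq 2g+1$. Hence ${}_{w_{g-1}}(w_g)={}_{w_g^{-1}}(w_{g-1})$, letter by letter. Push the first $w_{g-1}$ in $Q$ past $w_gw_g$. Since $w_g$ fixes the letters of $c_1^2w_1\cdots w_{g-2}$, we obtain
\[
Q\sim{}_{w_g^{-1}}(U)\cdot U',\qquad U'=w_{g-1}\cdot w_{g-1}w_{g-2}\cdots w_1 .
\]
By Lemma~\ref{cycle}, the first factor is equivalent to $Z_1\cdot r_1\cdots r_{g-2}r_{g-1}^2r_{g+1}^{g+2}$, where $Z_1={}_{w_g^{-1}}(Z)$.

Slide $r_{g-1}^2$ past $U'$, where it becomes $c_1^2$. Up to commutations, $U'c_1^2$ is the mirror of $U$. So it is equivalent to $\mu\cdot Z_2$, where $Z_2$ is the mirror of $Z$. Collecting the rungs gives the formula.
\end{proof}

The second form of $I(g)$ leaves only eleven letters unused.

\begin{lem}\label{second}
We have
\[
I(g)\sim L\cdot\Theta_1\cdot S_1S_2S_3S_4S_5\cdot\Theta_2,
\]
where $L$ has at most $7$ letters and the $S_i$ are rows. Each of $\Theta_1,\Theta_2$ has the form
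\[
C\cdot\rho\cdot M_{\phi,0}\cdots M_{\phi,g-1}
\]
for some inner braid $\phi$. Here $C$ has two letters and sends $n_1$ to $c_1$, and $\rho$ is a word in $n_1,\dots,n_{g-1}$ containing each of them at least $g-1$ times.
\end{lem}

\begin{proof}
In this proof we renumber the inner points as $1,\dots,2g$, so that $a_i$ joins $i$ to $i+1$. To \emph{discard} a letter is to slide it to the left end of the word, into $L$. This changes no other letter.

\emph{Step 1: a normal form.}
Let $b$ be the largest even integer with $b\leq g-1$, and let
\[
\psi=\bigl((a_1a_{2g-1})(a_2a_{2g-2})\cdots(a_ba_{2g-b})\bigr)^{-1}.
\]
Then $\psi$ sends $a_2$ to $a_1$. The letters of $N_\psi$ are the $a_i$ with $i$ odd and $|i-g|\geq2$, together with $a_g$ if $g$ is even.

Write $T=T(c_2)$. Replace both copies of $w_1$ in $Q$ by $T\,c_1a_1$ and slide the rungs, using Lemma~\ref{swap}. This gives
\[
Q\sim T\cdot(a_1^2\,w_2\cdots w_gw_g\cdots w_2)\cdot a_1^2\cdot T\cdot a_1^2 .
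\]
As in Lemma~\ref{split}, the bracket is equivalent to
\[
(a_1\cdots a_{2g-1})(a_{2g-1}\cdots a_1)(a_2\cdots a_{2g-1})(a_{2g-1}\cdots a_2).
\]
Put
\[
O^+=(1,3)^+(3,5)^+\cdots(2g-3,2g-1)^+,\qquad V^+=(2,4)^+(4,6)^+\cdots(2g-2,2g)^+ .
\]
Let $O^-$ and $V^-$ be their mirrors, and let $M'=a_3a_5\cdots a_{2g-1}$. By \eqref{band}, the four factors are equivalent to $O^+M$, $MO^-$, $M'V^+$ and $V^-M'$. The product of the last two factors commutes with $a_3,\dots,a_{2g-1}$, so $M'$ slides past $V^+V^-$ unchanged. By Lemmas~\ref{rows} and~\ref{split},
\begin{equation}\label{normal}
I(g)\sim T\cdot O^+\cdot M^2\,O^-V^+\cdot V^-\cdot M^2\cdot T\cdot a_1^2\,N_\psi^g\cdot M_{\psi,0}\cdots M_{\psi,g-1}\cdot\Delta .
\end{equation}

\emph{Step 2: pairs of chains.}
Let $t$ be the largest even integer with $t\leq g$. If $g$ is odd, discard from each of $O^\pm$ and $V^\pm$ the letter with the largest endpoints. Each of these four words is now a chain on $t$ points. We claim that $O^+V^-$ and $O^-V^+$ are each equivalent to a word $S\cdot S'$ with the following property: both $S'$ and $a_1a_{t+1}S$ consist of $t$ disjoint arcs on the points $1,\dots,2t$.

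Each of the two words consists of an upper and a lower chain, and these are disjoint. Number the points of each chain from $1$ to $t$, and write $[i,j]$ for the part of the upper chain between its $i$-th and $j$-th points. By \eqref{band}, $[1,t]\sim(2,t)^+\,[2,t-1]\,(1,t)^+$. Iterating gives $[1,t]\sim B\cdot A$, where
\begin{align*}
B&=(2,t)^+(3,t-1)^+\cdots(\tfrac t2,\tfrac t2+2)^+,\\
A&=(\tfrac t2,\tfrac t2+1)^+\cdots(2,t-1)^+(1,t)^+ .
\end{align*}
By the mirror argument, the lower chain is equivalent to $\bar A\bar B\sim\bar B\cdot{}_{\bar B^{-1}}(\bar A)$.

Take $S=B\bar B$ and $S'=A\cdot{}_{\bar B^{-1}}(\bar A)$. The two halves of $S'$ lie in disjoint neighborhoods of the two chains. The semicircles of $S$ miss exactly the first and the $(\frac t2+1)$-st point of each chain. These are the endpoints of $a_1$ and $a_{t+1}$, so the claim follows.

Thus each pair of chains becomes two rows once we supply $a_1$ and $a_{t+1}$, and two letters $a_{2g-1}$ if $g$ is odd. These letters can be pushed into place from either direction.

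\emph{Step 3: the first two rows.}
Turn $O^-V^+$ into two rows, using letters from the first $M^2$ in \eqref{normal}. Then push $O^+$ to the right until it meets $V^-$. This conjugation takes rows to rows. It sends $a_{2i-1}$ to $a_{2i}$ for $i<t$, because $O^+a_1a_3\cdots a_{2t-1}=a_1a_2\cdots a_{2t-1}$. Discard the images of the remaining letters $a_{2t-1}$, of which there are at most two. What is left of the first $M^2$ is $a_2\rho'$, where $\rho'$ is a word in $a_4,a_6,\dots,a_{2g-2}$.

\emph{Step 4: three more rows.}
We use the letters of the second $M^2$ and of $a_1^2$ in \eqref{normal}, and one letter $a_{2g-1}$ of $N_\psi^g$ if $g$ is odd. They may be pushed across the second $T$, whose conjugate still sends $a_1$ to $c_1$. From them we supply the letters that turn $O^+V^-$ into two rows, we take $M$ as a fifth row, and we set aside one more letter $a_1$.

If $g$ is even, discard the remaining $a_{g-1}$. For either parity, no letter $a_{t+1}$ remains, so all remaining letters occur in $N_\psi$. Push them to the right of the second $T$. This produces a subword of the form required for $\Theta_2$, with $\phi=\psi$.

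\emph{Step 5: the subword $\Theta_1$.}
Push the letter $a_1$ that was set aside to the left until it directly follows $a_2$. It takes rows to rows and commutes with $\rho'$. We have
\[
T\cdot a_2a_1\sim{}_{a_2}(a_1)\cdot C\cdot a_2,\qquad C={}_{a_2a_1^{-1}a_2^{-1}}(T),
\]
and $C$ interchanges $a_2$ and $c_1$. Discard ${}_{a_2}(a_1)$.

Finally, push the last $\Delta$ to the left until it directly follows $a_2\rho'$, and apply Lemma~\ref{rows}(c) with $\phi=1$. This gives $\Theta_1$. The five rows and $\Theta_2$ are conjugated by an inner braid, so they keep their form. We have discarded at most $4+2+1$ letters if $g$ is odd, and at most $2+1+1$ if $g$ is even.
\end{proof}

\section{New words via the daisy relation}

\begin{thm}\label{simultaneous}
For $g\geq3$, the word $I(g)$ is equivalent to a word containing $2g+4$ non-overlapping daisy blocks. More precisely,
\begin{multline}\label{word}
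I(g)\sim L_1\cdot(S_1r_g^{g-2})\cdot(r_g^{g-2}r_1\cdots r_{g-1}r_{g+1})^2\cdot r_g^8r_{g+1}^2\cdot(r_{g+1}^{g-2}S_2)\cdot L_2\\
\cdot\prod_{j=0}^{2g-1}\bigl(c_1^{g-2}M_{\phi,j}\bigr),
\end{multline}
where $\phi=(a_1\cdots a_{2g-1})^{-1}$ and each bracket is a daisy block.
\end{thm}

\begin{proof}
For this $\phi$ we have $N_\phi=r_2\cdots r_g$. Apply Lemmas~\ref{split}, \ref{first} and~\ref{rows}(b), and push $N_\phi^{2g}$ to the left past $Z_2$. We obtain
\[
I(g)\sim Z_1\cdot(r_2\cdots r_{g-1})^{2g}(r_1\cdots r_{g-1})^2r_g^{3g+2}r_{g+1}^{g+2}\cdot Z_2\cdot\prod_{j=0}^{2g-1}M_{\phi,j}.
\]
Here and below, $Z_1$ and $Z_2$ are replaced by conjugates under products of rungs. This preserves the properties listed in Lemma~\ref{first}.

Since $Z_1$ permutes $r_1,\dots,r_{g-1}$ cyclically, Lemma~\ref{transport} turns $(r_2\cdots r_{g-1})^{2g}$ into $c_1^{2g(g-2)}$. Push these letters past $Z_2$ and give $g-2$ of them to each row. By Lemma~\ref{basic}(b), we have $Z_1\sim L_1S_1$ and $Z_2\sim S_2L_2$, where $S_1$ and $S_2$ are the subsequences of Lemma~\ref{first}. Regrouping the remaining rungs gives \eqref{word}.
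\end{proof}

The same method adds one daisy word to the two found in $H(g)$ in \cite{AM}. Counting letters shows that there is room for at most four when $g\geq8$.

\begin{thm}
For $g\geq3$, the word $H(g)$ is equivalent in $\Gamma_g$ to a word containing three non-overlapping daisy blocks.
\end{thm}

\begin{proof}
Lemmas~\ref{split}, \ref{first} and~\ref{transport} give
\[
H(g)\sim Z_1\cdot r_1^{g+2}r_2\cdots r_{g-1}\,r_g^{g+2}r_{g+1}^{g+2}\cdot Z_2 .
\]
The rungs supply $r_g^{g-2}$ for $Z_1$, $r_{g+1}^{g-2}$ for $Z_2$, and the block $r_1^{g-2}r_2\cdots r_{g+1}$.
\end{proof}

\begin{thm}\label{successive}
For $g\geq3$, one can apply $2g+5$ daisy substitutions of type $g-1$ to $I(g)$, with elementary transformations between them, so that each removes only original letters. Any such sequence has at most $2g+5+\lfloor 6/(g-1)\rfloor$ substitutions. In particular, the maximum is exactly $2g+5$ for $g\geq8$.
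\end{thm}

\begin{proof}
Each substitution removes $2g-2$ of the $(2g+5)(2g-2)+12$ original letters. This gives the upper bound.

For the construction, start from Lemma~\ref{second}. Its word contains $2g+5$ rows, so the two words $\rho$ together have at least
\begin{equation}\label{count}
(2g+1)(2g+2)-11-(2g+5)g=(2g+5)(g-2)+1
\end{equation}
letters. We will turn all of them into $c_1$. A letter $c_1$ can be pushed to any row, since it commutes with everything on the way except the words $C$, which continue to send $n_1$ to $c_1$.

We treat $\Theta_1$ and $\Theta_2$ separately, substituting on side $1$ in $\Theta_1$ and on side $2$ in $\Theta_2$. Fix one of them and let $s=\lfloor g/2\rfloor$. By Lemmas~\ref{rows}(a) and~\ref{transport}, we can replace each letter $n_i$ with $i>s$ by $n_{g-i}$. This conjugates all $g$ rows by a common product of the $n_i$, which we absorb into $\phi$. Now $n_1$ occurs at least $2(g-1)$ times, and each of $n_2,\dots,n_s$ occurs at least $g-1$ times. Using $C$ and Lemma~\ref{transport}, turn every $n_1$ into $c_1$. Then substitute in rows $0$ and $1$.

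We continue by induction. Let $1\leq l<s$, and suppose that:
\begin{itemize}
\item all letters $n_1,\dots,n_l$ have been turned into $c_1$, and rows $0,\dots,l$ have been substituted;
\item the word contains subwords $T_1,\dots,T_{l-1}$, where $T_i$ interchanges $n_i$ and $n_{i+1}$;
\item to the right of these stand, unchanged, the letter $x_{l,l-1}$, the subword $x_{0,l}\cdots x_{g-1,l}$, and the later rows.
\end{itemize}
Push $x_{l,l-1}$ to the right until it meets $x_{l,l}$. By \eqref{newpair}, the pair $T_l=x_{l,l-1}x_{l,l}$ interchanges $n_l$ and $n_{l+1}$.

The second formula of Lemma~\ref{transport}, applied with $T_l,\dots,T_1$ in turn, changes each letter $n_{l+1}$ into $n_1$. Then $C$ changes it into $c_1$. These moves conjugate the $T_i$ by products of the $n_j$, and they change nothing to the right of $T_l$. In particular, $x_{l+1,l}$ and the later rows are unchanged. We have now produced at least $(l+2)(g-1)$ letters $c_1$ in all, so we can substitute in row $l+1$. This completes the inductive step.

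When the induction ends, all letters of both words $\rho$ have become $c_1$. By \eqref{count}, there are enough of them to substitute in all remaining rows, with at least one to spare. The letters $x_{i,j}$ were used only to conjugate other letters, so every letter removed is original.
\end{proof}

\section{Constructing exotic 4-manifolds}

For $2\leq k\leq 2g+5$ we define a Lefschetz fibration on a manifold $Y(g,k)$ as follows.

If $k\leq2g+4$, we use \eqref{word}. We first substitute in $\min(k,4)$ of the four blocks with center $r_g$ or $r_{g+1}$, making the first two substitutions on opposite sides. The remaining substitutions are made on side $1$ in blocks $c_1^{g-2}M_{\phi,j}$. We choose these so that the blocks $j=0,1$ are both used or both unused, and the blocks $j=2,3,4$ are all used or all unused. This is possible for any number of blocks between $0$ and $2g$, since $2g\geq6$.

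If $k=2g+5$, we use Theorem~\ref{successive}, beginning with row $0$ of $\Theta_1$ and row $0$ of $\Theta_2$.

In both cases, the first two substitutions are made on opposite sides, in two blocks of one word that is equivalent to $I(g)$ in the braid group.

\begin{thm}\label{exotic}
Let $g\geq3$ and $2\leq k\leq2g+5$. The manifold $Y(g,k)$, obtained from $I(g)$ by $k$ daisy substitutions of type $g-1$, is irreducible and symplectic. Its only basic classes are $\pm K_{Y(g,k)}$. It is homeomorphic, but not diffeomorphic, to
\[
(g^2-g+1)\CP\#\bigl(3g^2+3g+3-(g-2)k\bigr)\CPb .
\]
\end{thm}

\begin{proof}
We first show that every manifold in the sequence is simply connected. The curves $c_i$ normally generate $\pi_1(\Sigma_g)$. In a substitution, $x_i$ bounds a pair of pants with $\delta_0$ and $\delta_i$. So if the center $\delta_0$ lies in the normal closure of the new vanishing cycles, then so do all the $\delta_i$, and the normal closure is still the whole group.

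This condition holds at each step. In Theorem~\ref{successive}, a spare letter $c_1$ is present at every substitution. In \eqref{word}, the letters $r_g$ and $r_{g+1}$ are never all removed. The curve $c_1=r_1$ then lies in the normal closure too, because it belongs to a block with center $r_g$.

Next we show that $Y(g,k)$ is not spin. The final word contains the letters $\delta_0,x_1,\dots,x_g$ of one of the substitutions: the first if $k\leq2g+4$, and the last if $k=2g+5$. Suppose that a quadratic function $q$ equals $1$ on all of them. Then $q(x_i)=q(\delta_0)+q(\delta_i)$ gives $q(\delta_i)=0$ for $i\geq1$. The $\delta_i$ are disjoint and $\delta_0=\delta_1+\dots+\delta_g$ in $H_1(\Sigma_g;\Z_2)$, so $q(\delta_0)=0$. This is a contradiction. Theorem~\ref{rbd} and Freedman's theorem \cite{F} now give the homeomorphism type, and
\[
c_1^2(Y(g,k))=2(g-2)^2-2+k(g-2)>0 .
\]

We now compute the basic classes. Let $p=g-1$. For $i=1,2$, let $u_i$ be the $-(p+2)$-sphere of the one among the first two substitutions that is made on side $i$. The word containing these two blocks is equivalent to $I(g)$ in the braid group, so all thimbles avoid $E_1$ and $E_2$. Hence
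\[
u_i\cdot F=0,\qquad u_i\cdot E_i=1,\qquad u_i\cdot E_{3-i}=0,
\]
and the $(-2)$-spheres are orthogonal to $F$, $E_1$ and $E_2$.

Let $\bar\ell$ be a basic class after these two blowdowns. By Theorem~\ref{lift}, up to sign it agrees outside the configurations with $\ell=(g-2)\Lambda+\epsilon_1E_1+\epsilon_2E_2$ for some $\epsilon_i=\pm1$. We have $\ell\cdot u_i=g-2+\epsilon_i$. The component of $\ell$ in the rational homology of the $i$-th configuration has square $-(p-1)(\ell\cdot u_i)^2/p^2$. Theorem~\ref{taubes} therefore gives
\[
2(p-1)=\bar\ell^{\,2}-\ell^2=\frac{p-1}{p^2}\sum_{i=1}^2(g-2+\epsilon_i)^2 ,
\]
which forces $\epsilon_1=\epsilon_2=1$.

A class on a simply connected blowdown is determined by its restriction to the complement of the rational balls. So there are at most two basic classes at this stage, and Theorem~\ref{lift} shows that the same holds after every later substitution. By Theorem~\ref{taubes}, they are $\pm K_{Y(g,k)}$.

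The Seiberg--Witten invariants of the displayed connected sum vanish, so it is not diffeomorphic to $Y(g,k)$. Finally, suppose that $Y(g,k)=X_1\#X_2$. Since the invariants are nonzero, we may assume that $b_2^+(X_2)=0$. If $b_2(X_2)>0$, then Donaldson's diagonalization theorem and the blow-up formula give two basic classes whose difference has square $-4$. But $(2K_{Y(g,k)})^2>0$. Hence $X_2$ is a homotopy sphere, and $Y(g,k)$ is irreducible.
\end{proof}

The tori used for knot surgery in \cite{AM} need not survive our blowdowns, so we find a torus directly in the final word.

\begin{lem}\label{torus}
Let $n,z,n'$ and $n,z',n'$ be chains in $\Sigma_g$. Suppose that, for suitable orientations, $z$ and $z'$ have the same algebraic intersection numbers with $n$ and with $n'$. Put $z_j={}_{(nn')^j}(z)$. If the monodromy word of $f:X\to\mathbb S^2$ has the subsequence $T(z')\,z_0z_1z_2$, then $X$ contains a torus $\mathcal T$ of square zero and a sphere meeting it transversely in one point. The torus is symplectic for some symplectic form on $X$.
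\end{lem}

\begin{proof}
By Lemma~\ref{swap}, $z_0z_1=T(z)$ commutes with $nn'$. Hence $z_0z_1=z_1z_2$ in $\Gamma_g$, and so $z_0\cdot z_1\sim z_1\cdot z_2$. By Lemma~\ref{basic}(b), we may assume that the word contains the subword $T(z')\,z_1z_2\cdot z_2$.

Orient $n$ and $n'$ so that they have equal intersection numbers with $z$. On homology, both $T(z)$ and $T(z')$ then act by $n\mapsto-n'$ and $n'\mapsto-n$. So the monodromy $T(z')T(z)$ around the first four of these five critical values preserves the oriented curve $n$. Transporting $n$ around the corresponding loop $\alpha$ gives a torus $\mathcal T$ of square zero.

The thimbles of the last two letters form a sphere lying over a path that crosses $\alpha$ once. Over the crossing point, the sphere and the torus meet the fiber in $z_2$ and $n$, and these curves intersect once.

Gompf's construction \cite[Section 10.2]{GS} gives symplectic forms $\eta+\lambda f^*\omega_0$ for large $\lambda$, where $\eta$ is closed and positive on the fibers. We may add $d\beta$ to $\eta$, for any $1$-form $\beta$ that is supported over a thin annulus around $\alpha$ and is closed on each fiber. Every $1$-form on $\mathcal T$ is the restriction of such a $\beta$. Indeed, $n$ is nonseparating, so the form extends over short intervals of $\alpha$, and the extensions can be patched by a partition of unity on the base.

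We can thus make $\eta|_{\mathcal T}$ a constant multiple of an area form. As $f^*\omega_0$ vanishes on $\mathcal T$, the torus is then symplectic or Lagrangian. In the second case it becomes symplectic after a small perturbation of the form, because it is homologically essential \cite[Lemma 1.6]{Go}.
\end{proof}

\begin{thm}\label{infinite}
Let $g\geq3$ and $2\leq k\leq2g+5$, with $(g,k)\neq(3,11),(4,13)$. There are infinitely many pairwise non-diffeomorphic irreducible symplectic $4$-manifolds homeomorphic to $Y(g,k)$. There are also infinitely many irreducible non-symplectic ones.
\end{thm}

\begin{proof}
We apply Lemma~\ref{torus} to $X=Y(g,k)$ with $n=n_1$ and $n'=n_2$.

If $k\leq2g+4$, take from each of the blocks $j=0,\dots,4$ the letter $x_{1,j}$ if the block was substituted, and the letter ${}_{\phi N^j}(a_3)$ if it was not. Our choice of blocks makes this a subsequence of the required form. The intersection numbers agree because $[x_1]=\pm[a_3]\pm[c_1]$.

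If $k=2g+5$, then $g\geq5$. In $\Theta_1$, take $T_1$ and the letters $x_{1,j}$ for $j=g-3,g-2,g-1$. The word $T_1$ is a conjugate of $T(x_{1,0})$ by a product of the $n_i$. The three letters were not changed in the proof of Theorem~\ref{successive}, since $g-3\geq\lfloor g/2\rfloor$.

The dual sphere shows that $\mathcal T$ is essential and that $X\setminus\mathcal T$ is simply connected. So Theorem~\ref{knot} applies. The adjunction inequality gives $K_X\cdot\mathcal T=0$, and $K_X^2>0$, so $K_X$ and $\mathcal T$ are linearly independent. The basic classes of $X_K$ are therefore the classes $\pm K_X+2j\mathcal T$ for which $t^j$ occurs in $\Delta_K$. Up to sign, their invariants are the coefficients of $\Delta_K$.

The difference of two basic classes has square $0$ or $4K_X^2$. Hence $X_K$ is irreducible, as in Theorem~\ref{exotic}. The $(2,2m+1)$ torus knots are fibered and give symplectic manifolds with $4m+2$ basic classes. The twist knots with $\Delta_K=mt-(2m-1)+mt^{-1}$, $m\geq2$, give manifolds that are distinguished by their invariants. None of these invariants is $\pm1$, so the manifolds are not symplectic by Theorem~\ref{taubes}.
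\end{proof}

\begin{rmk}
The manifold $Y(g,2g+5)$ is an exotic $(g^2-g+1)\CP\#(g^2+2g+13)\CPb$. Its signature is $-3g-12$, whereas $Y(g,g+1)$ has signature $-g^2-5g-4$. Substitutions of type $g-1$ that remove only original letters always leave the signature negative, since $k(g-2)<(2g+1)(g+1)$ and $\sigma(Y(g))=-2(g+1)^2$. So the limiting ratio $c_1^2/\chi_h=8$ is the best such substitutions can give.

The signature argument of \cite{AM} also shows that our fibrations are not hyperelliptic. A hyperelliptic fibration with $m$ vanishing cycles, all nonseparating, has signature $-\frac{g+1}{2g+1}m$ \cite{E}. This formula holds for $I(g)$, and each substitution lowers $m$ by $g-2$ while raising the signature by $g-2$.
\end{rmk}

\begin{rmk}\label{open}
Three questions remain open. For $g\geq8$, the largest number of daisy words of type $g-1$ present simultaneously in a word equivalent to $I(g)$ is $2g+4$ or $2g+5$, and we do not know which. For $3\leq g\leq7$, the upper bound in Theorem~\ref{successive} exceeds $2g+5$, and we do not know the maximum. Finally, that bound does not apply to substitutions which remove letters created by earlier ones, and it would be interesting to know whether these can reach positive signature.
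\end{rmk}

\end{document}
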